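# Minimax estimation of the drift and the invariant density of a diffusion from noisy high-frequency data

Claude

*Autonomous unpublished manuscript*

## Summary

An ergodic diffusion in $\mathbb R^d$ is observed over a long period $T$, at short intervals $\Delta$, with additive errors of variance at most $\tau^2$ and unknown distribution. Supposing that the diffusion coefficient is known and that $\tau\Delta^{1/2}$ decreases as a power of $T$, we determine the minimax rates for estimating the drift and the invariant density. For a drift of smoothness $s$, the mean integrated squared error is of order $T^{-2s/(2s+d)}+(\tau\Delta^{1/2}/\log T)^s$. For the invariant density, the errors add a term of order $(\tau\Delta^{1/2}/\log T)^{s+1}$ to the rate under continuous observation. Our estimators treat neighbouring observations as repeated measurements and deconvolve block averages in the frequency domain. The lower bounds match, logarithms included, and hold even when the errors are known to be Gaussian.

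## 1. Introduction

Long and densely sampled trajectories are recorded in molecular biology, climate science and finance, and are often modelled by ergodic diffusions. The drift describes the forces acting on the system, and the invariant density describes its equilibrium. When the path is seen without error, nonparametric estimation of both is well understood; see Kutoyants (2004), Comte et al. (2007), Dalalyan & Reiß (2007), Strauch (2018) and Amorino & Gloter (2021).

In practice the positions are measured with error. The cost of this is known for the volatility (Gloter & Jacod, 2001; Reiß, 2011), and parametric drifts have been treated by Favetto (2014) and Nakakita & Uchida (2019). Much less is known in the nonparametric case. Schmisser (2011) estimated a scalar drift by penalized least squares applied to block averages, and obtained the error-free rate when the extra terms caused by the blocks and the errors are small. The closest work to ours is that of Maillet & Szymanski (2024), who estimated a multivariate invariant density at a point under Gaussian errors. For a density of smoothness $\alpha$ and blocks of $p$ observations, their bound on the squared bias contains $p\Delta+(\tau^2/p)^\alpha$, which is at best of order $(\tau^2\Delta)^{\alpha/(\alpha+1)}$. To our knowledge no lower bound reflecting the errors is available for either problem. It has therefore remained open which of these terms are unavoidable, and how fast one must sample for the errors to be harmless.

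In this paper we answer both questions, for integrated squared error, in every dimension and for every smoothness. Our starting point is an idea of Chang et al. (2018), who studied the error density on a fixed time interval. They observed that neighbouring high-frequency observations are nearly repeated measurements of one latent value, so that their differences reveal the characteristic function of the errors. We use this idea to deconvolve the block averages of Jacod et al. (2009). The movement of the process within a block still biases the result. We remove that bias by fitting its exact dependence on the drift, which we show to be weak enough for the fit to be stable.

For the invariant density, with $\alpha=s+1>1$, the contribution of the errors becomes $(\tau^2\Delta)^{\alpha/2}(\log T)^{-\alpha}$. This is smaller by a power of $\tau^2\Delta$ than the order quoted above. We then prove that it cannot be improved, and do the same for the drift. The lower bound must control the likelihood of a nonlinear hidden Markov model over a very long period. We obtain it by showing that an analytic continuation of the likelihood has no zeros in a large disc.

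We write $a_T\asymp b_T$ when $a_T/b_T$ is bounded away from zero and infinity, and $f^{\rm Ft}(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$. The norms of $L_2(\mathbb R^d)$ and $L_2(D)$ are $\|\cdot\|$ and $\|\cdot\|_D$, where $D$ is any fixed cube. The Hölder norm $\|f\|_{C^s}$ is the sum of the supremum norms of the derivatives of order at most $\lceil s\rceil-1$ and of the Hölder seminorms, with exponent $s+1-\lceil s\rceil$, of the highest ones.

## 2. Methodology

### 2.1. Model and data

Let $X$ be the stationary solution in $\mathbb R^d$ of
$$dX_t=b(X_t)\,dt+dB_t,$$
where $B$ is a standard Brownian motion, and let $\mu=\mu_b$ be its invariant density. We observe
$$Y_k=X_{k\Delta}+U_k\qquad(k=0,\ldots,n),\qquad T=n\Delta .$$
Fix $s>0$ and $\rho>0$.

**Assumption 1.** The drift belongs to the class $\mathcal B$ of functions with $\|b\|_{C^s}\le L$ and $x\cdot b(x)\le-\rho|x|$ for $|x|\ge1/\rho$.

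To ensure that $\mathcal B$ is not degenerate, put $H(x)=-A\sum_{j=1}^d(1+x_j^2)^{1/2}$, with $A$ so large that $x\cdot\nabla H(x)\le-2\rho|x|$ for $|x|\ge1/\rho$. We take $L\ge2\|\nabla H\|_{C^s}$.

**Assumption 2.** The errors are independent and identically distributed, and independent of $X$, with $E(U_k)=0$ and $E|U_k|^2\le\tau^2$.

The bound $\tau$ is known, but the characteristic function $\varphi$ of the errors is not. The errors need not be symmetric or have a density. Both $\tau$ and $\Delta$ may depend on $T$, as follows.

**Assumption 3.** As $T\to\infty$, $\tau\Delta^{1/2}\asymp T^{-a}$ for some $a>0$, and $\tau\Delta^{-1/2}/\log T\to\infty$.

**Remark 1.** The second condition says that the errors dominate the movement of $X$ between two observations. For errors of fixed size, Assumption 3 covers every polynomial sampling scheme $\Delta\asymp T^{-2a}$.

Let $\mathcal P$ be the collection of models satisfying Assumptions 1 and 2. All bounds below hold for sufficiently large $T$, with constants that do not depend on $T$ or on the member of $\mathcal P$.

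### 2.2. Estimating the characteristic function of the averaged errors

Averaging $p$ consecutive observations reduces the error variance to $\tau^2/p$, while the process moves by an amount of variance about $p\Delta$. We balance the two by taking
$$p=\lceil\tau\Delta^{-1/2}\rceil,\qquad u=p\Delta\asymp\tau\Delta^{1/2},$$
so that $\tau^2/p\le u$. Put $\bar Y_l=p^{-1}\sum_{k=0}^{p-1}Y_{lp+k}$, and define $\bar X_l$ in the same way. The averaged error has characteristic function $\varphi(\xi/p)^p$.

Following Chang et al. (2018), we estimate this function from differences of neighbours. A third neighbour removes their symmetry assumption, through a logarithmic derivative of the kind used by Kotlarski (1967) and Li & Vuong (1998). Let
$$\hat C_0(t)=\frac1{n-1}\sum_{k=0}^{n-2}e^{it\cdot(Y_k-Y_{k+1})},\qquad \hat C_1(t)=\frac1{n-1}\sum_{k=0}^{n-2}(Y_k-Y_{k+2})e^{it\cdot(Y_k-Y_{k+1})}.$$
For small $\tau|t|$, Assumption 2 gives
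$$\frac{E\hat C_1(t)}{E\hat C_0(t)}=-i\nabla\log\varphi(t)+\gamma_b(t),\qquad \gamma_b(t)=\frac{E\{(X_0-X_{2\Delta})e^{it\cdot(X_0-X_\Delta)}\}}{E\{e^{it\cdot(X_0-X_\Delta)}\}}. \tag{1}$$
For Brownian motion the last ratio equals $i\Delta t$. We therefore define
$$\hat\omega(\xi)=i\int_0^1\frac{\xi\cdot\hat C_1(v\xi/p)}{\hat C_0(v\xi/p)}\,dv+\frac{\Delta|\xi|^2}{2p}.$$
Here $\hat C_0$ is first projected onto the half-plane $\{{\rm Re}\,z\ge1/2\}$, and $\hat\omega(\xi)$ is then projected onto the disc $\{|z|\le2(1+|\xi|^2)u\}$. By (1), its population version is
$$\omega(\xi)=p\log\varphi(\xi/p)+\lambda_b(\xi),\qquad \lambda_b(\xi)=i\int_0^1\xi\cdot\gamma_b(v\xi/p)\,dv+\frac{\Delta|\xi|^2}{2p}. \tag{2}$$
The term $\lambda_b$ arises because the neighbours are not exact replicates. It depends on the drift but not on the errors.

### 2.3. Estimating the drift

We aim at the vector $J_b=(\mu,\mu b)$, which determines $b$. With $N=\lfloor(n+1)/p\rfloor-2$, let
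$$\hat A(\xi)=\frac1N\sum_{l=0}^{N-1}e^{i\xi\cdot\bar Y_l}\Big(1,\ \frac{\bar Y_{l+2}-\bar Y_{l+1}}u\Big).$$
The three blocks in each term carry independent errors, so
$$E\hat A(\xi)=\varphi(\xi/p)^pA_b(\xi),\qquad A_b(\xi)=E\Big\{e^{i\xi\cdot\bar X_0}\Big(1,\ \frac{\bar X_2-\bar X_1}u\Big)\Big\}. \tag{3}$$

We can write $\bar X_2-\bar X_1=\int w(t)\,dX_t$, where $w(t)=p^{-1}\sum_{k=0}^{p-1}I(u+k\Delta<t\le2u+k\Delta)$. This weight is supported in $[u,3u]$ and has integral $u$. Let $\sigma_t^2$ be the variance of a coordinate of $B_t-p^{-1}\sum_{k=0}^{p-1}B_{k\Delta}$, which is at most $3u$ on that interval, and put
$$m(\xi)=u^{-1}\int w(t)\exp(-|\xi|^2\sigma_t^2/2)\,dt\ \ge\ \exp(-3|\xi|^2u/2).$$
To first order, $A_b$ equals $mJ_b^{\rm Ft}$. This suggests the statistic $\hat\Phi$ below, whose population version, by (2) and (3), is $\Phi_b$:
$$\hat\Phi(\xi)=e^{-\hat\omega(\xi)}\hat A(\xi)/m(\xi),\qquad \Phi_b(\xi)=e^{-\lambda_b(\xi)}A_b(\xi)/m(\xi).$$

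The error distribution has cancelled exactly in $\Phi_b$, which is a known functional of $b$. Inverting $\hat\Phi$ directly would leave the bias $\Phi_b-J_b^{\rm Ft}$, whose order does not keep improving with $s$. Instead we choose a cut-off $K$, and let $\hat b$ be any measurable choice in $\mathcal B$ that comes within $1/T$ of
$$\inf_{b'\in\mathcal B}\int_{|\xi|\le K}|\hat\Phi(\xi)-\Phi_{b'}(\xi)|^2\,d\xi . \tag{4}$$

### 2.4. Properties of the drift estimator

Our first result describes the effect of the cut-off.

**Proposition 1.** *Under Assumption 3, if $K\ge1$ and $K^2u\le(a/4)\log T$, then*
$$\sup_{\mathcal P}E\big(\|\hat b-b\|_D^2+\|J_{\hat b}-J_b\|^2\big)\le C\big(T^{-1}K^de^{7K^2u}+K^{-2s}\big).$$

Frequencies up to $u^{-1/2}$ are thus estimated as well as from the continuous path. Beyond that point the problem resembles Gaussian deconvolution (Carroll & Hall, 1988; Fan, 1991). We take
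$$K=\begin{cases}T^{1/(2s+d)},&a\ge2/(2s+d),\\ (\kappa u^{-1}\log T)^{1/2},&a<2/(2s+d),\end{cases} \tag{5}$$
where, in the second case, $0<\kappa<\min[a/4,\{1-a(s+d/2)\}/7]$.

**Theorem 1.** *Under Assumption 3, with $K$ as in (5),*
$$\sup_{\mathcal P}E\|\hat b-b\|_D^2\le C\Big\{T^{-2s/(2s+d)}+\Big(\frac{\tau\Delta^{1/2}}{\log T}\Big)^{s}\Big\}.$$

The next proposition explains the second term. It exhibits two oscillating drifts, in opposite phase, that no data set can tell apart.

**Proposition 2.** *Let Assumption 3 hold, and let the errors be $N(0,\tau^2I_d/d)$. For a small constant $c_0>0$, put*
$$b_\theta=\nabla\{H(x)+c_0K_*^{-s-1}\cos(K_*x_1+\theta)\},\qquad K_*=(C_*u^{-1}\log T)^{1/2}.$$
*If the constant $C_*$ is large enough, the likelihood ratio of $b_0$ to $b_\pi$ converges to one, uniformly over all values of $(Y_0,\ldots,Y_n)$.*

**Theorem 2.** *Under Assumption 3, with the infimum taken over all estimators,*
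$$\inf_{\check b}\sup_{\mathcal P}E\|\check b-b\|_D^2\ge c\Big\{T^{-2s/(2s+d)}+\Big(\frac{\tau\Delta^{1/2}}{\log T}\Big)^{s}\Big\}.$$
*This remains true when the errors are known to be $N(0,\tau^2I_d/d)$ and $b$ is known to be a gradient.*

Theorems 1 and 2 show that the errors leave the rate unchanged if and only if $a\ge2/(2s+d)$. For errors of fixed size this reads $\Delta=O\{T^{-4/(2s+d)}\}$, so smoother drifts tolerate slower sampling. When the condition fails, lengthening the record at a given sampling interval helps only through the logarithm. In both cases, ignorance of the error distribution costs at most a constant factor.

### 2.5. Estimating the invariant density

The invariant density solves $\nabla^2\mu/2={\rm div}(\mu b)$, that is,
$$\mu^{\rm Ft}(\xi)=2i\,\xi\cdot(\mu b)^{\rm Ft}(\xi)/|\xi|^2. \tag{6}$$
At high frequencies this identity reduces both bias and variance by a factor $|\xi|^{-2}$ in squared error. We correct $\hat\Phi$ using $\hat b$, and split the result into its scalar and vector parts:
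$$(\tilde J_0,\tilde J_1)=\hat\Phi-\Phi_{\hat b}+J_{\hat b}^{\rm Ft}.$$
Let $\hat\mu$ be the real part of the function whose Fourier transform is $\tilde J_0(\xi)$ for $|\xi|\le1$, is $2i\,\xi\cdot\tilde J_1(\xi)/|\xi|^2$ for $1<|\xi|\le K$, and is zero otherwise. Define
$$v_T=\begin{cases}T^{-1},&d=1,\\ T^{-1}\log T,&d=2,\\ T^{-(2s+2)/(2s+d)},&d\ge3.\end{cases}$$

**Theorem 3.** *Under Assumption 3, with $K$ as in (5),*
$$\sup_{\mathcal P}E\|\hat\mu-\mu\|^2\asymp\inf_{\check\mu}\sup_{\mathcal P}E\|\check\mu-\mu\|^2\asymp v_T+\Big(\frac{\tau\Delta^{1/2}}{\log T}\Big)^{s+1}.$$
*The lower bound holds for the loss $\|\cdot\|_D^2$, with known Gaussian errors and gradient drifts.*

## 3. Discussion

We have assumed a bounded drift and an identity diffusion matrix. A known constant matrix can be handled by a linear change of coordinates. An unknown, state-dependent coefficient, which Schmisser (2011) allows, is not covered, because our stability argument rests on Girsanov's theorem. Nor do we treat the pointwise, anisotropic formulation of Maillet & Szymanski (2024).

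The results concern statistical rather than computational limits. The criterion (4) is infinite-dimensional and uses the smoothness $s$, and we have not studied it numerically. Finally, our rates describe the worst case over error distributions, which is attained by Gaussian errors. One-sided errors are known to permit faster estimation of volatility (Bibinger et al., 2016), and may do so here too.

## Appendix

### A.1. Preliminaries

Throughout, $\epsilon_T$ denotes a quantity bounded by $C\exp\{-c(\log T)^2\}$. In Sections A.1–A.4, $K$ is as in Proposition 1. Assumption 3 then gives $K^2\Delta\to0$, and hence $\tau K/p\to0$. For $b,b'\in\mathcal B$, primes mark quantities attached to $b'$, and
$$\delta=\|J_b-J_{b'}\|,\qquad g=\mu-\mu'.$$

**Lemma A1.** *The following hold uniformly over $\mathcal B$.*

(i) *$\int e^{c|x|}\mu(x)\,dx\le C$, and $|{\rm cov}\{f_1(X_0),f_2(X_t)\}|\le Ce^{-ct}\|f_1\|_\infty\|f_2\|_\infty$.*

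(ii) *$\mu\le C$, $\mu\ge c$ on $D$, and $|\nabla\log\mu|\le C$. The $C^s$ norm of $\mu$ on the unit ball about $x$ is at most $C\mu(x)$.*

(iii) *$\int_{|\xi|>K}|J_b^{\rm Ft}|^2\le CK^{-2s}$.*

(iv) *$\|\mu(b-b')\|+\|\mu'(b-b')\|+\|g\|+\|\nabla g\|\le C\delta$.*

*Proof.* Parts (i) and (ii) are standard. For small $c$, the function $\exp\{c(1+|x|^2)^{1/2}\}$ is a Lyapunov function. Since $|b|\le L$, the transition density at time one is bounded below on compact sets. Harris's theorem (Hairer & Mattingly, 2011) gives (i).

The density $\mu$ is a positive weak solution of $\nabla^2\mu/2={\rm div}(\mu b)$ (Bogachev et al., 2015). Harnack's inequality shows that its values on any ball of radius two are comparable. Interior Schauder estimates bound its gradient and its $C^s$ norm on the concentric unit ball by a multiple of those values (Gilbarg & Trudinger, 2001, Ch. 8). Together with (i), this gives (ii).

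By (ii), differences of $J_b$ of order $\lceil s\rceil$ and small step $h$ are bounded by $C|h|^s\mu(x)$, so their $L_2$ norm is at most $C|h|^s$. Plancherel's identity, applied on dyadic shells, gives (iii). For (iv), use $\mu(b-b')=\mu b-\mu'b'-gb'$, the same identity with the roles exchanged, and (6). □

Let $Q$ be the $\sigma$-finite measure under which $X_0$ has Lebesgue distribution and $X-X_0$ is an independent Brownian motion. We use $Q$ also for integration. If $V$ is a function of the increments of $X$, then $X_0+V$ again has Lebesgue distribution and is independent of the increments. Plancherel's identity and Jensen's inequality therefore give, for $R\in L_1(Q)\cap L_2(Q)$,
$$\int|Q\{e^{i\xi\cdot(X_0+V)}R\}|^2\,d\xi\le(2\pi)^dQ|R|^2. \tag{A1}$$
The law of the diffusion on $[0,t]$ has density $\mu(X_0)Z_t$ with respect to $Q$, where
$$Z_t=\exp\Big\{\int_0^tb(X_r)\cdot dX_r-\frac12\int_0^t|b(X_r)|^2\,dr\Big\}.$$
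For $t\le1$ we have $Q\{(Z_t-1)^2\mid X_0\}\le Ct$. Stationarity gives
$$Q\{\mu(X_0)Z_t\mid X_t\}=\mu(X_t). \tag{A2}$$

**Lemma A2.** *Let $t\le1$ and $\Gamma_t=\mu(X_0)(Z_t-1)-\mu'(X_0)(Z_t'-1)$. Then*
$$Q\{|\mu(X_0)Z_t-\mu(X_t)|^4\mid X_t\}\le Ct^2\mu(X_t)^4,\qquad Q(\Gamma_t^2)\le Ct\delta^2 .$$

*Proof.* Given $(X_0,X_t)$, the path is a Brownian bridge. Thus $dX_r=d\beta_r+(X_t-X_r)(t-r)^{-1}dr$ for a Brownian motion $\beta$. By Lemma A1(ii), $S=\log\{\mu(X_0)Z_t/\mu(X_t)\}$ satisfies
$$|S|\le C|X_t-X_0|+\Big|\int_0^tb(X_r)\cdot d\beta_r\Big|+L\int_0^t\frac{|X_t-X_r|}{t-r}\,dr+L^2t .$$
The first and third terms depend only on the increments, which are independent of $X_t$. The second involves a martingale with bracket at most $L^2t$. Hence the conditional $L_q$ norm of $S$ given $X_t$ is at most $C(qt)^{1/2}$ for all $q\ge2$. The first claim follows from $|e^S-1|\le|S|e^{|S|}$.

Next, $\Gamma_t=g(X_0)(Z_t-1)+\mu'(X_0)(Z_t-Z_t')$. The first term has squared norm at most $Ct\|g\|^2$. Let $f(t)$ be the squared norm of the second. Since $d(Z-Z')=\{(Z-Z')b+Z'(b-b')\}\cdot dX$, the Itô isometry and the first claim give
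$$f(t)\le2L^2\int_0^tf(r)\,dr+2\int_0^tQ\{\mu'(X_0)^2Z_r'^2|b-b'|^2(X_r)\}\,dr\le2L^2\int_0^tf(r)\,dr+Ct\|\mu'(b-b')\|^2 .$$
Gronwall's inequality and Lemma A1(iv) complete the proof. □

**Lemma A3.** *For $|\xi|\le K$,*
$$|\lambda_b(\xi)|\le C|\xi|\Delta,\qquad|\lambda_b(\xi)-\lambda_{b'}(\xi)|\le C|\xi|\Delta\{(\log T)^d\delta+\epsilon_T\}.$$

*Proof.* Let $F$ be a function of the increments on $[0,2\Delta]$. Write $E_WF$ for its Brownian expectation, and put $\nu^2=E_W|F|^2$. Then
$$|E_bF-E_WF|=|Q\{\mu(X_0)(Z_{2\Delta}-1)F\}|\le C\Delta^{1/2}\nu .$$
Also $E_bF-E_{b'}F=Q(\Gamma_{2\Delta}F)$. On $\{|X_0|\le(\log T)^2\}$ we apply the Cauchy–Schwarz inequality and Lemma A2. On the complement we condition on $X_0$ and use Lemma A1(i). This gives
$$|E_bF-E_{b'}F|\le C\Delta^{1/2}\nu\{(\log T)^d\delta+\epsilon_T\}.$$

Apply these bounds to the numerator and denominator of $\gamma_b(t)$, for $|t|\le K/p$. The numerator is $O(\Delta^{1/2})$ and has $\nu=O(\Delta^{1/2})$. The denominator has modulus at least $1/2$ and has $\nu=1$. Hence
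$$|\gamma_b(t)-i\Delta t|\le C\Delta,\qquad|\gamma_b(t)-\gamma_{b'}(t)|\le C\Delta\{(\log T)^d\delta+\epsilon_T\}.$$
The result follows from (2). □

### A.2. The stochastic error

**Lemma A4.** *For $|\xi|\le K$, $E|\hat\Phi(\xi)-\Phi_b(\xi)|^2\le CT^{-1}e^{7|\xi|^2u}$.*

*Proof.* Each of $\hat A$, $\hat C_0$ and $\hat C_1$ is an average of order $T/h$ stationary terms $F_l$, where $h$ is $u$ or $\Delta$, and $F_l$ involves observation times in $[lh,(l+3)h)$. Put $f(x)=E(F_0\mid X_0=x)$. By the Markov property, the variables $F_l-f(X_{lh})$ are uncorrelated at lags of three or more. Lemma A1(i) then bounds the variance of the average by
$$CT^{-1}\Big\{hE|F_0|^2+\sup_{x,y}|f(x)-f(y)|^2\Big\}. \tag{A3}$$

For $\hat A$, we have $E|F_0|^2\le C/u$. Also $|f|\le1+L$, because the Brownian increments and the errors in $\bar Y_2-\bar Y_1$ are centred and independent of $\bar Y_0$. So $E|\hat A-E\hat A|^2\le C/T$ and $|E\hat A|\le1+L$.

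For $\hat C_j$ $(j=0,1)$, the second moment of $F_0$ is at most $C\tau^{2j}$, both with and without drift. Without drift, $f$ is constant. By Girsanov's theorem, the drift changes $f$ by at most $C\Delta^{1/2}\tau^j$. So (A3) gives $E|\hat C_j-E\hat C_j|^2\le C\tau^{2j}\Delta/T$.

For $|t|\le K/p$ we have ${\rm Re}\,E\hat C_0(t)\ge1/2$, $|E\hat C_1(t)|\le C\tau$ and $|\log\varphi(t)|\le\tau^2|t|^2$. With Lemma A3, the last bound gives $|\omega(\xi)|\le2(1+|\xi|^2)u$. Neither projection in the definition of $\hat\omega$ therefore increases the error, and
$$E|\hat\omega(\xi)-\omega(\xi)|^2\le C|\xi|^2\tau^2\Delta/T\le C/T .$$
Finally,
$$m(\hat\Phi-\Phi_b)=(\hat A-E\hat A)e^{-\hat\omega}+(E\hat A)(e^{-\hat\omega}-e^{-\omega}).$$
The result follows from the bounds on $m$, $|\omega|$ and $|\hat\omega|$. □

### A.3. Stability

The next lemma shows that the bias $\Phi_b-J_b^{\rm Ft}$ varies slowly with the drift.

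**Lemma A5.** *Let $r=\Phi_b-\Phi_{b'}-(J_b-J_{b'})^{\rm Ft}$. Then*
$$\int_{|\xi|\le K}\frac{|r(\xi)|^2}{|\xi|^2}\,d\xi\le Ce^{3K^2u}u^2(\log T)^{2d}\delta^2+\epsilon_T .$$

*Proof.* Put $b^+=(1,b)$. Since $w$ vanishes on $[0,u]$,
$$A_b(\xi)=u^{-1}\int w(t)\,Q\{e^{i\xi\cdot\bar X_0}\mu(X_0)Z_tb^+(X_t)\}\,dt .$$
Under $Q$, the variable $V_t=\bar X_0-X_t$ is $N(0,\sigma_t^2I_d)$ and is independent of $X_t$. Replacing $\mu(X_0)Z_t$ by $\mu(X_t)$ in the display therefore produces exactly $mJ_b^{\rm Ft}$. Hence $A_b=mJ_b^{\rm Ft}+\mathcal R_b$, where
$$\mathcal R_b(\xi)=u^{-1}\int w(t)\,Q(e^{i\xi\cdot\bar X_0}R_t)\,dt,\qquad R_t=\{\mu(X_0)Z_t-\mu(X_t)\}b^+(X_t).$$

We have
$$R_t-R_t'=\{\mu(X_0)Z_t-\mu(X_t)\}(b^+-b'^+)(X_t)+\{\Gamma_t+g(X_0)-g(X_t)\}b'^+(X_t),$$
and $Q|g(X_0)-g(X_t)|^2\le t\|\nabla g\|^2$. Lemmas A1(iv) and A2 give, for $t\le3u$,
$$Q|R_t-R_t'|^2\le Cu\delta^2,\qquad Q|R_t|^2\le Cu. \tag{A4}$$
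By (A1), it follows that $\|A_b-A_{b'}\|\le C\delta$ and $\|A_{b'}\|\le C$.

By (A2), $R_t$ and $R_t'$ have conditional mean zero given $X_t$. We may thus subtract $e^{i\xi\cdot X_t}$ from $e^{i\xi\cdot\bar X_0}$, and obtain
$$Q\{e^{i\xi\cdot\bar X_0}(R_t-R_t')\}=i\int_0^1Q\{e^{i\xi\cdot(X_t+vV_t)}(\xi\cdot V_t)(R_t-R_t')\}\,dv .$$
Another application of (A1) yields
$$\int|\xi|^{-2}|\mathcal R_b-\mathcal R_{b'}|^2\,d\xi\le C\sup_{u\le t\le3u}Q(|V_t|^2|R_t-R_t'|^2)\le Cu^2(\log T)^2\delta^2+\epsilon_T. \tag{A5}$$
For the last step we used (A4) on $\{|V_t|\le u^{1/2}\log T\}$. On the complement we conditioned on $X_t$, and used the fourth moment in Lemma A2 and the Gaussian tail of $V_t$.

Finally,
$$mr=\mathcal R_b-\mathcal R_{b'}+(e^{-\lambda_b}-1)(A_b-A_{b'})+(e^{-\lambda_b}-e^{-\lambda_{b'}})A_{b'}.$$
Combine (A5) with Lemma A3, and use $\Delta\le u$ and $m^{-2}\le e^{3K^2u}\le T^{3a/4}$. □

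### A.4. Proofs of the upper bounds

*Proof of Proposition 1.* Take $b'=\hat b$, and put $S=\int_{|\xi|\le K}|\hat\Phi-\Phi_b|^2$. By (4),
$$\int_{|\xi|\le K}|\Phi_b-\Phi_{\hat b}|^2\le4S+2/T.$$
The condition on $K$ implies that
$$K^2e^{3K^2u}u^2(\log T)^{2d}\to0. \tag{A6}$$
Lemma A5 therefore gives $\int_{|\xi|\le K}|r|^2\le o(1)\delta^2+\epsilon_T$. By Plancherel's identity and Lemma A1(iii),
$$\delta^2\le C(S+T^{-1}+K^{-2s})+o(1)\delta^2,$$
where the $o(1)$ term is deterministic. Absorb that term into the left side, take expectations, and apply Lemma A4. Lemma A1(ii) and (iv) give $\|\hat b-b\|_D\le C\delta$. □

*Proof of Theorem 1.* In the first case of (5), $K^2u$ is bounded, and both terms in Proposition 1 are of order $T^{-2s/(2s+d)}$. In the second case $e^{7K^2u}=T^{7\kappa}$, and the choice of $\kappa$ ensures that
$$T^{7\kappa-1}K^{2s+d}\le T^{-c}. \tag{A7}$$
In both cases $E(\delta^2)\le CK^{-2s}$, which proves the theorem. □

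*Proof of the upper bound in Theorem 3.* With $b'=\hat b$, we have $(\tilde J_0,\tilde J_1)-J_b^{\rm Ft}=\hat\Phi-\Phi_b+r$. By (6) and Lemma A1(iii),
$$\|\hat\mu-\mu\|^2\le C\int_{|\xi|\le K}\min(1,|\xi|^{-2})\big(|\hat\Phi-\Phi_b|^2+|r|^2\big)\,d\xi+CK^{-2s-2}.$$
By Lemma A5, (A6) and $E(\delta^2)\le CK^{-2s}$, the term in $r$ has expectation $O(K^{-2s-2})$.

For the other term we use Lemma A4. Frequencies up to $\min(K,u^{-1/2})=O\{T^{1/(2s+d)}\}$ contribute $O(v_T)$. In the first case of (5) the same bound covers all $|\xi|\le K$, and $K^{-2s-2}\le v_T$. In the second case the remaining frequencies contribute $O(uK^dT^{7\kappa-1})$, which is $O(K^{-2s-2})$ by (A7). □

### A.5. Proof of Proposition 2

We represent the likelihood as a Gaussian expectation, continue it analytically, and compare finitely many Taylor coefficients. Controlling a partition function through a disc free of zeros is a method from statistical mechanics; see Barvinok (2016). A related complex perturbation of hidden Markov chains appears in Han & Marcus (2006).

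*Step 1: a Gaussian representation.* The coordinates of $X$ are independent, and only the first depends on $\theta$. We may therefore work in one dimension, with error variance $\varsigma^2=\tau^2/d$ and $H(x)=-A(1+x^2)^{1/2}$. In this section primes denote derivatives. Put
$$H_\theta(x)=H(x)+c_0K_*^{-s-1}\cos(K_*x+\theta),\qquad \Psi_\theta=(H_\theta''+H_\theta'^2)/2 .$$
The invariant density is proportional to $e^{2H_\theta}$. By Itô's formula, the law of the path has $Q$-density proportional to
$$\exp\Big\{H_\theta(X_0)+H_\theta(X_T)-\int_0^T\Psi_\theta(X_t)\,dt\Big\}.$$

Under $Q$, the conditional law of the path given $Y=y$ is that of $M+G$. Here $M$ is a continuous function determined by $y$. The process $G$ is centred, Gaussian and Markov, its law does not depend on $y$, and its squared Cameron–Martin norm is
$$\mathcal E(f)=\int_0^Tf'(t)^2\,dt+\varsigma^{-2}\sum_{k=0}^nf(k\Delta)^2 .$$
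With $X=M+G$, define
$$W_\theta=\{H_\theta(X_0)-H(M_0)\}+\{H_\theta(X_T)-H(M_T)\}-\int_0^T\Psi_\theta(X_t)\,dt,\qquad \mathcal Z_\theta(z)=E(e^{zW_\theta}).$$
The density of $Y$ is $k_\theta\,q(y)\mathcal Z_\theta(1)$, where $k_\theta$ does not depend on $y$ and $q$ does not depend on $\theta$. It suffices to prove that
$$\sup_M|\log\mathcal Z_0(1)-\log\mathcal Z_\pi(1)|\to0. \tag{A8}$$
Indeed, both densities integrate to one, so (A8) forces $k_0/k_\pi\to1$.

*Step 2: properties of $G$.* Comparing $f(t)$ with the values of $f$ at the $p$ nearest observation times gives
$$f(t)^2\le(2\varsigma^2/p+2u)\mathcal E(f)\le4u\,\mathcal E(f).$$
Hence ${\rm var}(G_t)\le4u$. For a set $\mathcal T$ of at most $R$ times, let $f_{\mathcal T}(t)=\{1-{\rm dist}(t,\mathcal T)/u\}_+$. Since $p/\tau^2\le4/u$,
$$\mathcal E(f_{\mathcal T})\le2R/u+R(2p+1)/\varsigma^2\le CR/u. \tag{A9}$$
If $|t_1-t_2|\ge u$, then $f_{\{t_1\}}$ vanishes at $t_2$, so
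$${\rm var}(G_{t_1}\mid G_{t_2})\ge1/\mathcal E(f_{\{t_1\}})\ge cu.$$
Thus $|{\rm corr}(G_{t_1},G_{t_2})|\le\varrho$ for a constant $\varrho<1$. By the inequality of Gebelein (1941), conditional expectation given $G_{t_1}$ multiplies the $L_2$ norm of any centred function of $G_{t_2}$ by at most $\varrho$.

*Step 3: a disc free of zeros.* Choose $0=t_0<\cdots<t_{N_1}=T$ with spacings in $[u,2u]$. Write
$$W_\theta=W_{\rm start}+W_{\rm end}+\sum_{l=1}^{N_1}W_l,$$
where the first two terms are the expressions in braces in Step 1, and $W_l$ is minus the integral of $\Psi_\theta(X_t)$ over $[t_{l-1},t_l]$. Whatever the value of $C_*$, for large $T$ we have
$$|W_l|\le Cu(1+K_*^{1-s})\le Cu^{1/2},\qquad|W_{\rm start}|\le A|G_0|+u^{1/2},\qquad|W_{\rm end}|\le A|G_T|+u^{1/2}.$$
Put $\eta=(1-\varrho)/4$. There is a constant $c_1>0$ such that, for complex $z$ with $|z|\le c_1u^{-1/2}$, we have $|e^{zW_l}-1|\le\eta$, and both $e^{zW_{\rm start}}$ and $e^{zW_{\rm end}}$ are within $\eta$ of one in $L_2$.

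Define functions $F_l$ of $G_{t_l}$ by
$$F_{N_1}=e^{zW_{\rm end}},\qquad F_{l-1}=E(e^{zW_l}F_l\mid G_{t_{l-1}}).$$
By the Markov property, $\mathcal Z_\theta(z)=E(e^{zW_{\rm start}}F_0)$. We claim that $F_l=\pi_l(1+g_l)$, where $\pi_l\ne0$ is a constant and $g_l$ is centred with $L_2$ norm at most one.

This is clear for $l=N_1$, with $|\pi_{N_1}-1|\le\eta$. If it holds for $l$, then
$$F_{l-1}/\pi_l=1+E(g_l\mid G_{t_{l-1}})+e_l,$$
where $e_l$ has $L_2$ norm at most $2\eta$. Hence $|\pi_{l-1}/\pi_l-1|\le2\eta$. By Step 2, the norm of $g_{l-1}$ is at most $(\varrho+2\eta)/(1-2\eta)=1$. This proves the claim, and the same estimate gives $|\mathcal Z_\theta(z)/\pi_0-1|\le2\eta$.

So $\mathcal Z_\theta(z)$ is a product of $N_1+2$ analytic factors, each within $1/2$ of one. It has an analytic logarithm on the disc, bounded by $N_1+2\le CT/u$. Let $\kappa_j(\theta)$ be the $j$th cumulant of $W_\theta$. Cauchy's estimates give
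$$\Big|\log\mathcal Z_\theta(1)-\sum_{j=1}^R\frac{\kappa_j(\theta)}{j!}\Big|\le C\,\frac Tu\Big(\frac{u^{1/2}}{c_1}\Big)^{R+1}. \tag{A10}$$
Fix an integer $R>2(1+a)/a$. Then the right side tends to zero.

*Step 4: the first $R$ cumulants.* The variable $W_\theta$ is a combination, by sums and integrals of total weight at most $CTK_*$, of terms
$$h(X_t)\exp\{i\varepsilon(K_*X_t+\theta)\},\qquad\varepsilon\in\{0,\pm1,\pm2\}.$$
Each $h$ has bounded derivatives of all positive orders. It is either bounded, or equal to $H-H(M_t)$ with $t\in\{0,T\}$. For $j\le R$, the moment $E(W_\theta^j)$ is therefore a combination, of total weight at most $(CTK_*)^j$, of the bounded quantities
$$e^{i\bar\varepsilon\theta}\,E\Big\{\prod_{l=1}^jh_l(X_{r_l})\exp(iK_*\varepsilon_lX_{r_l})\Big\},\qquad\bar\varepsilon=\varepsilon_1+\cdots+\varepsilon_j. \tag{A11}$$
Those with $\bar\varepsilon=0$ do not depend on $\theta$.

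Suppose that $\bar\varepsilon\ne0$, and let $f=f_{\mathcal T}$ with $\mathcal T=\{r_1,\ldots,r_j\}$. Decompose $G=G^\perp+\zeta f$, where $\zeta\sim N\{0,1/\mathcal E(f)\}$ is independent of $G^\perp$. By Step 2, $cu/R\le{\rm var}(\zeta)\le4u$. Since $f(r_l)=1$ for every $l$, the product in (A11) is, given $G^\perp$, of the form
$$P(\zeta)\exp(iK_*\bar\varepsilon\zeta).$$
Each derivative of $P$ is bounded by a constant times $(1+|G_0^\perp|+|G_T^\perp|+|\zeta|)^R$.

Expand $P$ about zero with a remainder of order $\ell$. The remainder contributes at most $C_\ell u^{\ell/2}$. Each monomial contributes a bounded multiple of
$$|E\{\zeta^k\exp(iK_*\bar\varepsilon\zeta)\}|\le C_k\exp\{-K_*^2{\rm var}(\zeta)/4\}\le C_kT^{-cC_*/R}.$$
Thus (A11) is at most $C_\ell(u^{\ell/2}+T^{-cC_*/R})$ in modulus. Cumulants are homogeneous polynomials in the moments, so
$$\max_{j\le R}|\kappa_j(0)-\kappa_j(\pi)|\le C_\ell(TK_*)^R\big(u^{\ell/2}+T^{-cC_*/R}\big).$$
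For large $T$ we have $K_*\le T^a$, and $c$ does not depend on $C_*$. The bound therefore tends to zero if $\ell$ and $C_*$ are large enough. None of these estimates depends on $M$, so (A10) now gives (A8). □

### A.6. Proofs of the lower bounds in Theorems 2 and 3

*The terms due to the errors.* For small $c_0$, both drifts in Proposition 2 belong to $\mathcal B$, and $\|b_0-b_\pi\|_D\ge cK_*^{-s}$. The logarithms of their invariant densities differ by $4c_0K_*^{-s-1}\cos(K_*x_1)$ plus a constant. By Lemma A1(ii), these densities are at distance at least $cK_*^{-s-1}$ in $L_2(D)$.

The total variation distance between the two laws of the data tends to zero, by Proposition 2. The two-point argument (Tsybakov, 2009, Ch. 2) then gives lower bounds of order $K_*^{-2s}$ for the drift and $K_*^{-2s-2}$ for the density. These are the second terms in the two theorems.

*The terms due to the length of the record.* These follow from the usual construction, even if the whole path is observed. Take a compactly supported orthonormal wavelet basis with more than $s+2$ derivatives. At each level $l_0\le l\le l_1$, where $l_0$ is fixed and $2^{l_1}\asymp T^{1/(2s+d)}$, select of order $2^{ld}$ wavelets $\psi_{lk}$ with disjoint supports inside $D$. For signs $\vartheta_{lk}$, consider the gradient of
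$$H+c_0T^{-1/2}\sum_{l,k}\vartheta_{lk}2^{-l}\psi_{lk}.$$
The perturbation has $C^{s+1}$ norm at most $Cc_0T^{-1/2}\sum_l2^{l(s+d/2)}\le Cc_0$. These drifts therefore belong to $\mathcal B$ when $c_0$ is small.

The Kullback–Leibler divergence between two path laws is that between the invariant densities, plus $(T/2)\int|b-b'|^2\mu$. If the sign vectors differ in one place, it is at most $Cc_0^2$. For small $c_0$, Assouad's lemma (Tsybakov, 2009, §2.7) shows that, under the uniform prior, every estimator misjudges each sign with probability at least $c$.

The wavelets are orthogonal to each other and to the constants on $D$. By Lemma A1(ii), the squared $L_2(D)$ distance between two invariant densities is thus at least $cT^{-1}\sum2^{-2l}$, the sum being over the differing signs. The minimax risk for $\mu$ is therefore at least
$$cT^{-1}\sum_{l=l_0}^{l_1}2^{l(d-2)}\asymp v_T .$$
For the drift, keep only the level $l_1$. Each differing sign then adds at least $c/T$ to the squared distance, so the risk is at least $c2^{l_1d}/T\asymp T^{-2s/(2s+d)}$. The larger of two lower bounds is at least half their sum, which completes the proofs. □
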